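\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qsat}{\mbox{\sf (1,2)-QSAT}}
\newcommand{\qcnf}{\mbox{\sf (1,2)-QCNF}}
\newcommand{\twosat}{\mbox{\sf 2-SAT}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pmc}{\mathbb{P}_{m,c}}
\newcommand{\ov}{\overline}

\title{A short proof of the threshold for random \qsat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \qsat\ problem asks for the truth value of a formula
$\forall X\exists Y\varphi(X,Y)$ whose clauses consist of one universal
and two existential literals. Creignou, Daud\'e, Egly and Rossignol found
the critical ratio $c^*(\alpha)$ of clauses to existential variables for
random instances with $|Y|=n$ and $|X|\sim\alpha\ln n$. We give a short,
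self-contained proof of their theorem. One Poisson average and a suitable
choice of the length of the certificates replace their uniform estimates
for Stirling numbers and their optimization in two variables. The only
probabilistic tools are the inequalities of Markov and Chebyshev.
\end{abstract}

\section{Introduction}

Random Boolean formulas tend to pass abruptly from satisfiable to
unsatisfiable as clauses are added. For \twosat, Chv\'atal and Reed
\cite{CR} and Goerdt \cite{Go} proved that this happens when the ratio of
clauses to variables crosses $1$. Random quantified formulas have been
studied in the same spirit \cite{GW,CI,CDE}. This paper concerns a
quantified extension of \twosat\ whose transition can also be located
exactly, although its evaluation problem is $\mathsf{coNP}$-complete
\cite{FKK}.

A \emph{\qcnf\ formula} has the form $\forall X\exists Y\varphi(X,Y)$,
where $|X|=m$, $|Y|=n$, and $\varphi$ is a conjunction of clauses. Each
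clause is the disjunction of a literal over $X$ and two literals over
different variables of $Y$. Fix $c>0$ and choose a uniformly random set of
$L=\lfloor cn\rfloor$ such clauses. We write $\pmc(n)$ for the probability
that the resulting formula is true.

Erasing the universal literals leaves about $cn$ binary clauses, whereas
fixing the values of the universal variables leaves about $cn/2$. One
therefore expects a transition between $c=1$ and $c=2$. Its position is
given by the function
\[
 H(c)=\ln c+\Bigl(\frac2c-1\Bigr)\ln(2-c),\qquad 1<c<2 .
\]
Since $H'(c)=-2c^{-2}\ln(2-c)>0$, this function increases continuously
from $H(1^+)=0$ to $H(2^-)=\ln2$. The following theorem is due to
Creignou, Daud\'e, Egly and Rossignol \cite{CDER,CDERj}, after preliminary
work in \cite{CDER08,CDER09}. It is stated in \cite{CDER} for
$m=\lfloor\alpha\ln n\rfloor$ with $\alpha>0$.

\begin{theorem}\label{thm:main}
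Let $m=m(n)\ge1$ satisfy $m/\ln n\to\alpha\in[0,\infty)$, and put
\[
 c^*(\alpha)=
 \begin{cases}
  2 & \text{if }\alpha\ln2\le1,\\
  \text{the unique root in $(1,2)$ of }H(c)=1/\alpha
    & \text{if }\alpha\ln2>1 .
 \end{cases}
\]
Then, as $n\to\infty$:
\begin{itemize}
\item $\pmc(n)\to1$ for every $c<c^*(\alpha)$;
\item $\pmc(n)\to0$ for every $c>c^*(\alpha)$.
\end{itemize}
\end{theorem}

The only earlier proof we know is that of these authors, which we describe
following the preprint \cite{CDER}. It adapts the \emph{bicycles} and
\emph{snakes} of \cite{CR} by requiring their universal literals to form a
\emph{pure} sequence, that is, one with no complementary pair. Its main
difficulty lies in the number $d_k$ of pure sequences of length $k$. This
number is expanded in Stirling numbers, which are estimated by the uniform
asymptotics of Temme \cite{Te}. The result is an implicitly defined
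function of two variables, and a concavity analysis shows that it has a
unique maximum. The value of the maximum gives $H$, its position gives the
length of the snakes, and its strictness controls their overlaps.

We keep the pure bicycles and snakes of \cite{CDER}. We also keep the
moment scheme of \cite{CR,CDER}, in which the overlap of two snakes is cut
into runs. Two observations let us dispense with all of the analysis just
described.
\begin{itemize}
\item There is no need to evaluate $w_k=(b/2m)^kd_k$ at any particular
$k$. Its Poisson averages are exact $m$th powers, and this shows in a few
lines that $\max_kw_k$ is roughly $e^{mH(b)}$ for $1<b<2$.
\item There is no need to know where or how the maximum is attained. We
take an auxiliary ratio $b$ between $c^*(\alpha)$ and $c$, and use snakes
whose length is the \emph{first} $\ell$ with $w_\ell\ge n$. Returning from
$b$ to $c$ then gains a factor $c/b$ per clause, which is enough to
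control the overlaps.
\end{itemize}
Poisson averaging itself is a textbook device; see
\cite[Chapter~II]{FS} and \cite[Section~5.4]{MU}. Our argument treats both
ranges of $\alpha$ together and works directly with $L$ clauses. In
particular it does not use the \twosat\ threshold, Janson's inequality or
a transfer between random models, all of which are invoked in \cite{CDER}.

Section~\ref{sec:cert} defines and counts the certificates.
Section~\ref{sec:model} collects the estimates on the random model and on
the weights $w_k$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, and the Poisson computation is carried out in
Section~\ref{sec:poisson}.

\section{Certificates for \qcnf\ formulas}\label{sec:cert}

\subsection{Pure bicycles and pure snakes}

Literals over pairwise different variables are called \emph{strictly
distinct}. We read a clause $u\lor\ov y\lor z$, with $u$ universal, as two
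labelled arcs $y\xrightarrow{u}z$ and $\ov z\xrightarrow{u}\ov y$. They
are the implications that the clause imposes when $u$ is false. Thus the
arcs leaving $y$ correspond to the clauses containing $\ov y$.

A \emph{walk} of length $\ell$ is a sequence of $\ell$ arcs, or
\emph{steps},
\[
 y_0\xrightarrow{u_1}y_1\xrightarrow{u_2}\cdots
 \xrightarrow{u_\ell}y_\ell .
\]
It is \emph{pure} if no two of $u_1,\dots,u_\ell$ are complementary. A
formula \emph{contains} the walk if it contains the clause of each step.
Walks are always counted as sequences, so two different walks may have the
same set of clauses.

\begin{definition}
Consider a pure walk of length $\ell$ in which $y_1,\dots,y_{\ell-1}$ are
strictly distinct.
\begin{itemize}
\item It is a \emph{pure bicycle} if $\ell\ge3$, its $\ell$ clauses are
distinct, and the variables of $y_0$ and $y_\ell$ are among those of
$y_1,\dots,y_{\ell-1}$.
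\item It is a \emph{pure snake} if $\ell\ge6$ and $y_0=y_\ell=\ov{y_t}$,
where $t=\lfloor\ell/2\rfloor$.
\end{itemize}
\end{definition}

The existential variables of a snake trace two cycles, each of length at
least $3$, with one common vertex. Hence its $\ell$ clauses are distinct
too. The next proposition comes from \cite{CR,CDER}; we include a proof.

\begin{proposition}\label{prop:cert}
Let $F$ be a \qcnf\ formula.
\begin{itemize}
\item If $F$ contains a pure snake, then $F$ is false.
\item If $F$ is false, then $F$ contains a pure bicycle.
\end{itemize}
\end{proposition}

\begin{proof}
Some assignment of $X$ falsifies all the labels of a given pure snake. Its
clauses then impose $y_0\Rightarrow\ov{y_0}\Rightarrow y_0$, which is
impossible.

Now let $F$ be false, and fix an assignment of $X$ that makes $\varphi$
unsatisfiable. Let $G$ be a minimal set of clauses of $F$ that is
unsatisfiable under this assignment. All its labels are false, so all its
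walks are pure. Moreover:
\begin{quote}
$(*)$ If $S$ is a nonempty set of strictly distinct existential literals
whose variables occur in $G$, then some arc of $G$ goes from $S$ to a
literal outside $S$.
\end{quote}
Otherwise, making the literals of $S$ true would satisfy every clause of
$G$ that involves their variables, and the remaining clauses could be
satisfied by minimality.

Take a longest walk $y_1\to\dots\to y_s$ in $G$ with strictly distinct
literals; clearly $s\ge2$. Applying $(*)$ to $\{\ov{y_1}\}$ and to
$\{y_s\}$ gives arcs $y_0\to y_1$ and $y_s\to y_{s+1}$. By maximality,
they introduce no new existential variable. Their clauses contain $y_1$
and $\ov{y_s}$ respectively, and neither literal occurs in the $s-1$ inner
clauses. So we have a pure bicycle, unless the two added clauses coincide.

If they coincide, then $y_1\to\dots\to y_s\to y_1$ is a cycle. By $(*)$,
some arc leaves $\{y_1,\dots,y_s\}$, and after rotating the indices we may
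write it $y_s\to z$. The preceding argument now applies to
$y_s\to y_1\to\dots\to y_s\to z$, whose first and last clauses differ
because $z\ne y_1$.
\end{proof}

\subsection{Enumerative results}

Let $d_k$ be the number of pure sequences of $k$ literals over $X$, with
$d_0=1$, and write $(n)_k=n(n-1)\cdots(n-k+1)$.

\begin{proposition}\label{prop:count}\leavevmode
\begin{itemize}
\item There are at most $(2\ell)^2(2n)^{\ell-1}d_\ell$ pure bicycles of
length $\ell$.
\item There are exactly $2^{\ell-1}(n)_{\ell-1}d_\ell$ pure snakes of
length $\ell\ge6$.
\item Fix a pure snake $A$ of length $\ell$. Let $R_A(j)$ be the number of
pure snakes of length $\ell$ with exactly $j$ clauses outside $A$. If
$\varepsilon:=4\ell^3/n\le1/2$, then
\begin{equation}\label{eq:overlap}
 R_A(j)\le
 \begin{cases}
  8\ell & \text{if }j=0,\\
  2\varepsilon\,(2n)^jd_j & \text{if }0<j\le\ell-t,\\
  3\varepsilon^2(2n)^jd_j & \text{if }\ell-t<j<\ell .
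 \end{cases}
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
For the first two statements, choose $y_1,\dots,y_{\ell-1}$, then the
labels, and for a bicycle also $y_0$ and $y_\ell$.

Each existential literal occurs in at most one clause of $A$, except for
two literals that occur in two clauses each. Consider the walks of a given
length that are contained in $A$ and whose steps start at pairwise
different literals. Such a walk is determined by its first literal and at
most two binary choices, so there are at most $8\ell$ of them. The steps
of a snake do start at different literals, and therefore
$R_A(0)\le8\ell$.

Let now $0<j<\ell$, and let $B$ be counted by $R_A(j)$. Arrange its steps
on a circle by identifying the positions $0$ and $\ell$. Call a step
\emph{old} if its clause belongs to $A$, and \emph{new} otherwise. The
circle splits into $r\ge1$ runs of new steps alternating with $r$ runs of
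old steps. Given $r$, the snake $B$ is determined by:
\begin{enumerate}
\item the first and last position of each new run (at most $\ell^{2r}$
choices);
\item the $r$ old runs, which are walks of the kind counted above (at most
$(8\ell)^r$ choices);
\item the existential literals at the $j-r$ positions interior to the new
runs (at most $(2n)^{j-r}$ choices);
\item the labels of the new steps, which form a pure sequence (at most
$d_j$ choices).
\end{enumerate}
The product of these bounds is $\varepsilon^r(2n)^jd_j$. Summing over
$r\ge1$ gives the second line of \eqref{eq:overlap}.

Finally, suppose that $j>\ell-t$. If $r=1$, the new run has at least
$\ell-t$ consecutive interior positions, so one of them is $0$ or $t$. The
literal there need not be chosen, because $y_0=\ov{y_t}$, and this saves a
factor $2n$. The third line follows from
$\varepsilon/(2n)+\sum_{r\ge2}\varepsilon^r\le3\varepsilon^2$.
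\end{proof}

\section{The random model and first estimates}\label{sec:model}

From now on $n$ is large. There are $N=4mn(n-1)$ possible clauses; put
$p=L/N$. The random formula contains $k$ given distinct clauses with
probability
\[
 q_k=\prod_{i=0}^{k-1}\frac{L-i}{N-i}\quad(k\le L),
 \qquad q_k=0\quad(k>L).
\]
The factors are nonincreasing in $i$ and lie between $p(1-k/L)$ and $p$.
Hence
\begin{equation}\label{eq:q}
 q_k\le p^k,\qquad q_{k+j}\le q_kq_j,\qquad
 q_k\sim p^k\ \text{ when }k=O(\ln n).
\end{equation}

Let $b>0$ be a constant, to be chosen later, and define
\[
 w_k=\Bigl(\frac b{2m}\Bigr)^kd_k,\qquad
 \rho=\frac{4mnp}{b}=\frac{\lfloor cn\rfloor}{b(n-1)} .
\]
Then
\begin{equation}\label{eq:tilt}
 (2np)^kd_k=\rho^kw_k\qquad\text{and}\qquad\rho\to c/b .
\end{equation}
A sequence is pure exactly when one of the $2^m$ assignments of $X$
falsifies all its terms. So $m^k\le d_k\le2^mm^k$, and of course
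$d_k\le(2m)^k$. In terms of the weights,
\begin{equation}\label{eq:crude}
 (b/2)^k\le w_k\le2^m(b/2)^k\qquad\text{and}\qquad w_k\le b^k .
\end{equation}
The only further fact we need about the weights is the following one,
which is proved in Section~\ref{sec:poisson}.

\begin{proposition}\label{prop:weights}
Let $1<b<2$ and $m\ge1$. Then
\begin{itemize}
\item $w_k\le e\sqrt k\;e^{mH(b)}$ for every $k\ge1$;
\item $w_k\ge e^{mH(b)}$ for at least one $k\ge0$.
\end{itemize}
\end{proposition}

\section{Proof of the main result}\label{sec:main}

\subsection{General inequalities}

A false formula contains a pure bicycle. Markov's inequality, together
with Proposition~\ref{prop:count}, \eqref{eq:q} and \eqref{eq:tilt}, gives
\begin{equation}\label{eq:first}
 1-\pmc(n)\le\sum_{\ell\ge3}(2\ell)^2(2n)^{\ell-1}d_\ell\,p^\ell
 =\frac2n\sum_{\ell\ge3}\ell^2\rho^\ell w_\ell .
\end{equation}

In the other direction, let $6\le\ell=O(\ln n)$, and let $Z$ be the number
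of pure snakes of length $\ell$ in the random formula. Its mean is
\begin{equation}\label{eq:mean}
 \mu=2^{\ell-1}(n)_{\ell-1}d_\ell\,q_\ell
 \sim\frac{\rho^\ell w_\ell}{2n}.
\end{equation}
With $A$ ranging over all pure snakes of length $\ell$, \eqref{eq:q}
yields
\[
 \EE Z^2=\sum_A\sum_{j=0}^{\ell}R_A(j)\,q_{\ell+j}
 \le\mu\,\max_A\sum_{j=0}^{\ell}R_A(j)\,q_j .
\]
The last term $R_A(\ell)q_\ell$ is at most $\mu$. A true formula contains
no pure snake, so Chebyshev's inequality gives
\begin{equation}\label{eq:second}
 \pmc(n)\le\Pr(Z=0)\le\frac{\EE Z^2-\mu^2}{\mu^2}
 \le\frac1\mu\,\max_A\sum_{j=0}^{\ell-1}R_A(j)\,p^j .
\end{equation}

\subsection{Below the critical ratio}

Let $c<c^*(\alpha)$ and choose $b$ with $\max(1,c)<b<c^*(\alpha)$. Then
$1<b<2$ and $\alpha H(b)<1$. Since $\rho\to c/b<1$, the sum
$\sum_\ell\ell^{5/2}\rho^\ell$ stays bounded. By \eqref{eq:first} and the
first part of Proposition~\ref{prop:weights},
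\[
 1-\pmc(n)=O\bigl(e^{mH(b)}/n\bigr)
 =O\bigl(n^{\alpha H(b)-1+o(1)}\bigr)\longrightarrow0 .
\]

\subsection{Above the critical ratio}\label{sec:above}

Let $c>c^*(\alpha)$ and choose $b\ne2$ with $c^*(\alpha)<b<c$.

\begin{proposition}\label{prop:length}
For large $n$ there is a least integer $\ell$ with $w_\ell\ge n$, and
$\ell=\Theta(\ln n)$.
\end{proposition}

\begin{proof}
If $b>2$, then \eqref{eq:crude} gives $w_k\ge n$ for
$k=\lceil\ln n/\ln(b/2)\rceil$. If $b<2$, then $c^*(\alpha)<2$ and
$\alpha H(b)>1$, so Proposition~\ref{prop:weights} provides $k$ with
$w_k\ge e^{mH(b)}\ge n$. By \eqref{eq:crude}, this $k$ satisfies
$2^m(b/2)^k\ge1$, and hence $k=O(m)=O(\ln n)$. In both cases $\ell$ exists
and is $O(\ln n)$. Finally, $n\le w_\ell\le b^\ell$ gives
$\ell\ge\ln n/\ln b$.
\end{proof}

We use snakes of this length $\ell$. For large $n$ we have $\ell\ge6$,
$\varepsilon=4\ell^3/n\le1/2$ and $\rho>1$. By the choice of $\ell$, we
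also have $w_j\le w_\ell$ for all $j\le\ell$. Thus \eqref{eq:overlap} and
\eqref{eq:tilt} give, for every $A$,
\[
 \sum_{j=0}^{\ell-1}R_A(j)\,p^j
 \le8\ell+2\ell\varepsilon\,\rho^{\ell-t}w_\ell
 +3\ell\varepsilon^2\rho^\ell w_\ell .
\]
Insert this in \eqref{eq:second}, and use \eqref{eq:mean} and
$w_\ell\ge n$. We obtain
\[
 \pmc(n)=O\Bigl(\ell\rho^{-\ell}+\ell^4\rho^{-\lfloor\ell/2\rfloor}
 +\frac{\ell^7}{n}\Bigr).
\]
This tends to $0$, because $\rho\to c/b>1$ and $\ell=\Theta(\ln n)$.
Theorem~\ref{thm:main} follows. \qed

\section{Proof of Proposition~\ref{prop:weights}}\label{sec:poisson}

Consider the pure sequences of length $k$ in which the $i$th variable of
$X$ occurs $k_i$ times. There are $k!/(k_1!\cdots k_m!)$ ways to place the
variables, and two choices of sign for each variable that occurs.
Therefore
\[
 \sum_{k\ge0}d_k\frac{z^k}{k!}
 =\Bigl(1+2\sum_{i\ge1}\frac{z^i}{i!}\Bigr)^m=(2e^z-1)^m .
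\]
Taking $z=b\lambda/(2m)$ and multiplying by $e^{-\lambda}$, we get for
every $\lambda>0$
\begin{equation}\label{eq:poisson}
 \sum_{k\ge0}\frac{e^{-\lambda}\lambda^k}{k!}\,w_k=e^{mf(\lambda/m)},
 \qquad\text{where}\quad f(x)=\ln\bigl(2e^{bx/2}-1\bigr)-x .
\end{equation}
The derivative $f'(x)=b/(2-e^{-bx/2})-1$ is decreasing, and it vanishes at
the point $x^*>0$ where $e^{-bx^*/2}=2-b$. Hence
\[
 \max_{x>0}f(x)=f(x^*)=\ln\frac b{2-b}+\frac2b\ln(2-b)=H(b).
\]

For $\lambda=mx^*$, identity \eqref{eq:poisson} says that a weighted
average of the $w_k$ equals $e^{mH(b)}$. So one of them is at least
$e^{mH(b)}$.

For $\lambda=k\ge1$, keeping only the $k$th term of \eqref{eq:poisson}
gives
\[
 w_k\le\frac{k!\,e^k}{k^k}\,e^{mH(b)}\le e\sqrt k\;e^{mH(b)} .
\]
The last step is the trapezoid bound
$\ln k!-\frac12\ln k\le\int_1^k\ln x\,dx$ for the concave function $\ln$.
\qed

\section{Conclusion}

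The proof identifies the critical ratio as the value of $b$ at which
$\sup_kw_k$ crosses $n$, and the Poisson average \eqref{eq:poisson} locates
this crossing. The random model enters only through \eqref{eq:q} and
\eqref{eq:tilt}. The proof therefore applies unchanged when the clauses
are chosen independently with probability $p=c/(4mn)$, where $q_k=p^k$.

The same inequalities give the critical ratio $1$ found in \cite{CDER08}
for $m/\ln n\to\infty$. For $c<1$, take $b=1$ in \eqref{eq:first} and use
$w_k\le1$. For $c>1$, take $1<b<c$ and $k=\lceil2\ln n/\ln b\rceil$. The
bound $d_k\ge(2m-k)^k$ gives $w_k\ge n$ for large $n$. So the conclusion of
Proposition~\ref{prop:length} holds, and the rest of
Section~\ref{sec:above} applies. We have not addressed the scaling window
around $c^*(\alpha)$, a question raised in \cite{CDER}.

\end{document}
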